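# Confidence intervals and efficient estimation for points of impact

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar response depends on a Gaussian random function through a slope function and through its values at an unknown number of points of impact. We construct confidence intervals for the locations and coefficients of these points from a single posterior distribution, which uses neither the covariance function nor its smoothness. For rough trajectories the intervals for the locations have asymptotically exact coverage. This remains true for an unknown nonlinear link and an arbitrary square integrable response. In the linear model with normal errors the posterior mean attains the exact local minimax constant, which does not improve if all other parameters are known. For trajectories of finite Sobolev smoothness, and for the analytic squared exponential process, the intervals are uniformly valid over a ball of slopes, and no valid 95% interval is uniformly shorter by a factor of two.

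## 1. Introduction

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)$, where $X$ is a random function on $[0,1]$. Kneip, Poss and Sarda (2016) introduced the model

$$Y=\int_0^1\beta(t)X(t)\,dt+\sum_{r=1}^S b_rX(\tau_r)+\varepsilon. \tag{1.1}$$

The slope $\beta\in L^2$, the number $S$, the points of impact $\tau_r$ and their coefficients $b_r$ are unknown. Those authors proved identifiability. For covariance functions with a cusp of order $\kappa<2$ on the diagonal, they also estimated $S$ consistently and the locations at the rate $n^{-1/\kappa}$.

The model is meant to tell which times matter. For this purpose a rate is not enough, since one needs an interval that contains $\tau_r$ with a stated probability. The present paper provides such intervals and determines how accurately the locations can be estimated.

The results on coverage do not require linearity. They also hold if

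$$Y=G\big(X(\tau_1),\dots,X(\tau_S),\langle\beta_1,X\rangle,\dots,\langle\beta_q,X\rangle,U\big), \tag{1.2}$$

where $G$ is an unknown measurable function, $U$ is independent of $X$, and $EY^2<\infty$. This includes binary responses and heteroskedastic errors. Under (1.2) we define $\beta$, $b_r$ and $\varepsilon$ in (1.1) by projecting $Y$ linearly onto the first $S+q$ arguments of $G$.

The closest earlier work on inference is McKeague and Sen (2010). For one point of impact, no slope and a fractional Brownian predictor, they found the limit law of least squares. They proved that bootstrapping residuals is valid and that bootstrapping pairs is not, and they outlined the effect of an omitted slope. Poß et al. (2020) obtained the rate $n^{-1/\kappa}$ under a nonparametric link, and Liebl, Rameseder and Rust (2020) improved the estimation algorithm for (1.1). Bouka et al. (2026) test for point effects in a spatial model. We know of no earlier confidence intervals or efficiency bounds for the locations in (1.1) with unknown slope and unknown $S$, or in (1.2).

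Several of our tools are borrowed.

- The treatment of Bayes estimators in nonregular models follows Ibragimov and Has'minskii (1981). The limit process is known from cusp estimation (Kordzakhia et al., 2017), and its shift identity is used by Dieker and Yakir (2014).
- That a Gaussian design makes a nonlinear link act like noise goes back to Brillinger (1982); see also Plan and Vershynin (2016).
- Ridge adjustment under a norm bound and the matching two-point bounds come from Donoho (1994) and Armstrong, Kolesár and Kwon (2020). Knapik, van der Vaart and van Zanten (2011) study conservative credible intervals in inverse problems.
- The smooth case resembles change-point estimation from indirect data (Goldenshluger, Tsybakov and Zeevi, 2006).

Section 2 defines the posterior and gives a bound for arbitrary Hölder covariance functions. Section 3 proves exact coverage and efficiency under the covariance assumption of Kneip, Poss and Sarda. Section 4 treats smooth covariance functions and the coefficients. Proofs are in the Appendix.

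Throughout, the predictor is Gaussian and fully observed, and the points of impact are separated and have nonvanishing coefficients. Sections 3 and 4 do not cover the boundary smoothness $\kappa=2$.

## 2. A posterior distribution for points of impact

Fix a small $\eta>0$. Let $\Theta$ consist of all $\theta=(S,\tau_1,\dots,\tau_S,b_1,\dots,b_S)$, $S\ge0$, with

$$\eta\le\tau_1,\qquad \tau_{r+1}-\tau_r\ge\eta,\qquad \tau_S\le1-\eta,\qquad \eta\le|b_r|\le1/\eta. \tag{2.1}$$

True values carry a superscript $0$.

**Assumption 1.** $X$ is a centered Gaussian process with continuous paths and covariance function $\Gamma$. Either (1.1) holds with a centered error independent of $X$, or (1.2) holds. In both cases $0<\sigma^2:=E\varepsilon^2<\infty$, and $\theta^0$ satisfies (2.1) strictly.

In the first case the parameters may depend on $n$, provided that $\theta^0$ converges to a point satisfying (2.1) strictly and $\|\beta\|$ stays bounded. Our coverage statements are therefore uniform over compact sets of such points and over balls of slopes.

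For a finite signed measure $\nu$ write $X(\nu)=\int X\,d\nu$, $\|\nu\|_\Gamma^2=EX(\nu)^2$ and $\mathbf X\nu=(X_i(\nu))_{i\le n}$. A function $f\in L^2$ is identified with the measure $f\,dt$. Put $\nu_\theta=\sum_r b_r\delta_{\tau_r}$. For a fixed $\lambda>0$ define

$$Q(\theta)=\min_{f\in L^2}\Big\{|\mathbf Y-\mathbf X(\nu_\theta+f)|^2+\frac{\|f\|^2}{\lambda}\Big\}=(\mathbf Y-\mathbf X\nu_\theta)^TA(\mathbf Y-\mathbf X\nu_\theta),$$

where $A=(I+\lambda\mathbf K)^{-1}$ and $\mathbf K=(\langle X_i,X_j\rangle)_{i,j}$. With $\hat\sigma^2=\min_\Theta Q/n$, our posterior is

$$\Pi_n(d\theta)\propto\exp\{-Q(\theta)/(2\hat\sigma^2)\}\,d\theta .$$

Here $d\theta$ is Lebesgue measure for each $S\ge1$ and a unit mass for $S=0$. This is the posterior of a working model with normal errors and a white noise slope. We never assume that the working model is true.

Let $\hat S$ be the posterior mode of $S$. Posterior means and equal-tailed credible intervals are computed given $S=\hat S$.

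The difficulty of the problem is measured by the Hilbert seminorm

$$|\nu|_n^2=\min_{f\in L^2}\big\{n\|\nu-f\|_\Gamma^2+\|f\|^2/\lambda\big\}. \tag{2.2}$$

It is small when a slope of moderate size can imitate $\nu$.

**Theorem 1.** *Let Assumption 1 hold, and let $E(X(t)-X(s))^2\le C|t-s|^\kappa$ for some $\kappa>0$. For every $L_n\to\infty$,*

$$\Pi_n\big(|\nu_\theta-\nu_{\theta^0}|_n>L_n\log n\big)\to0\quad\text{in probability.}$$

*Conversely, suppose that $|\nu_\theta-\nu_{\theta'}|_n\le\sigma$. Then there are slopes with $\|\beta\|^2\le\lambda\sigma^2$ for which the samples from (1.1) with normal errors under $\theta$ and $\theta'$ have total variation distance at most $1/2$.*

Thus, whatever the covariance function, the posterior excludes all configurations that can be excluded, up to a logarithmic factor in (2.2). The next two sections remove this factor.

## 3. Rough covariance functions

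The following condition is Assumption 1 of Kneip, Poss and Sarda (2016). It covers the Ornstein–Uhlenbeck process and fractional Brownian motion on an interval away from the origin.

**Assumption 2.** For some $0<\kappa<2$ we have $\Gamma(t,s)=\omega(t,s,|t-s|^\kappa)$, where $\omega$ is twice continuously differentiable on a neighborhood of $[0,1]^3$. The function $c(t)=-\partial_3\omega(t,t,0)$ is positive on $[0,1]$.

Let $B$ be a two-sided fractional Brownian motion with $EB(u)^2=|u|^\kappa$. Define

$$Z(u)=e^{B(u)-|u|^\kappa/2},\qquad \pi(u)=\frac{Z(u)}{\int_{\mathbb R}Z},\qquad s_{r,n}=\Big(\frac{\sigma^2}{2n\,c(\tau_r^0)\,(b_r^0)^2}\Big)^{1/\kappa}.$$

**Theorem 2.** *Under Assumptions 1 and 2, for every fixed $\lambda>0$, we have $\Pi_n(S=S^0)\to1$ in probability. Moreover:*

*(i) The posterior density of $((\tau_r-\tau_r^0)/s_{r,n})_{r\le S^0}$ converges in distribution to $\prod_r\pi_r(u_r)$, where the $\pi_r$ are independent copies of $\pi$. Convergence holds in $L^1(\mathbb R^{S^0},(1+|u|)\,du)$.*

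*(ii) The variables $\Pi_n(\tau_r\le\tau_r^0\mid S=\hat S)$ converge jointly to independent uniform variables. Hence the level $1-\alpha$ credible interval for $\tau_r$ covers $\tau_r^0$ with probability tending to $1-\alpha$. All $S^0$ intervals cover simultaneously with probability tending to $(1-\alpha)^{S^0}$.*

The limit is not Gaussian and its scale is unknown. Nevertheless the intervals need no estimate of $\kappa$ or $c$ and no resampling. Under (1.2) they need no sandwich correction, although the likelihood is misspecified.

We turn to efficiency. Put $\mathcal R_\kappa=E(\int u\pi(u)\,du)^2$. Let $E_t$ denote expectation when $\tau_r^0$ is replaced by $t$ and all other parameters are held fixed. For an estimator $\tilde\tau_n$ let

$$\mathrm{risk}_n(L,T)=\sup_{|t-\tau_r^0|\le Ls_{r,n}}E_t\min\big\{(\tilde\tau_n-t)^2/s_{r,n}^2,\ T\big\}.$$

**Theorem 3.** *Let Assumptions 1 and 2 hold, with model (1.1) and normal errors. Every sequence of estimators satisfies*

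$$\lim_{T\to\infty}\lim_{L\to\infty}\liminf_{n\to\infty}\ \mathrm{risk}_n(L,T)\ \ge\ \mathcal R_\kappa,$$

*even if it may use $\Gamma$, $\sigma$, $\beta$, $S^0$, all coefficients and all other locations. For the posterior mean of $\tau_r$, the limit in $n$ exists and equality holds.*

The slope function, the covariance and the other points of impact therefore cost nothing asymptotically, even in the constant.

For $\kappa=1$ one has $\mathcal R_1=16\zeta(3)\approx19.2$ (Rubin and Song, 1995). The least squares limit of McKeague and Sen (2010) is the maximizer of $Z$, whose second moment is then $26$. So least squares is inefficient already in their model.

## 4. Smooth covariance functions and the coefficients

Let $\mathcal H$ be the reproducing kernel Hilbert space of $\Gamma$, and let $H^m$ be the Sobolev space of order $m$ on $(0,1)$.

**Assumption 3.** One of the following holds.

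(a) For some $\kappa>2$ and $m=(\kappa+1)/2$, we have $C_c^\infty(0,1)\subset\mathcal H\subset H^m$. Moreover $\|g\|_{H^m}\le C\|g\|_{\mathcal H}$ on $\mathcal H$, and $\|g\|_{\mathcal H}\le C\|g\|_{H^m}$ on $C_c^\infty(0,1)$. In this case put $M=n^{1/(\kappa+1)}$.

(b) $\Gamma(t,s)=\exp\{-(t-s)^2/(2l^2)\}$ for some $l>0$. In this case put $M=\log n/\log\log n$.

Case (a) contains integrated Brownian motion and all Matérn processes with smoothness index $\kappa/2>1$. In case (b) the trajectories are analytic.

A slope can now imitate a small displacement of a point of impact, so the size of $\beta$ affects coverage.

**Theorem 4.** *Let Assumption 1 hold. Let $\vartheta$ be a coefficient $b_r$ under Assumption 2 or 3, or a location $\tau_r$ under Assumption 3. Then $\Pi_n(S=S^0)\to1$ in probability, and there are deterministic $s_n\to0$, not depending on $\beta$, with the following properties.*

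*(i) The posterior of $\vartheta$ is within $o_P(1)$, in total variation, of a normal law with standard deviation $s_n$. Under Assumption 3, $s_n\asymp M^{-3/2}$ for locations and $s_n\asymp M^{-1/2}$ for coefficients.*

*(ii) If $\|\beta\|^2\le\lambda\sigma^2$ and $\alpha\le0.08$, the lower limit of the coverage of the level $1-\alpha$ credible interval is at least $1-\alpha$.*

*(iii) Consider (1.1) with normal errors. Take any intervals with asymptotic coverage at least $0.95$ along every sequence of parameters with $\theta\to\theta^0$ and $\|\beta\|^2\le\lambda\sigma^2$. For each $\epsilon>0$ there is such a sequence along which*

$$\liminf_n P\{\text{length}\ge(2-\epsilon)s_n\}\ge0.3 .$$

*Along the same sequence the 95% credible interval has length $(2z_{0.025}+o_P(1))s_n$, where $2z_{0.025}\approx3.92$.*

The results for the locations can be summarized as follows. The procedure is the same in all three rows.

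| Covariance | Order of the length | Coverage |
|---|---|---|
| Assumption 2 | $n^{-1/\kappa}$ | exact, for every $\beta$ and $\lambda$ |
| Assumption 3(a) | $n^{-3/(2\kappa+2)}$ | at least nominal if $\lVert\beta\rVert^2\le\lambda\sigma^2$ |
| Assumption 3(b) | $(\log\log n/\log n)^{3/2}$ | at least nominal if $\lVert\beta\rVert^2\le\lambda\sigma^2$ |

## Appendix: Proofs of theorems

The letters $c$ and $C$ without an argument denote positive constants that do not depend on $n$.

### A.1. The seminorm

Write $(\Gamma\nu)(s)=\int\Gamma(t,s)\,d\nu(t)$, so that $\|\Gamma\nu\|_{\mathcal H}=\|\nu\|_\Gamma$. For $k\in L^2$ put $\|k\|_+^2=n\|k\|_\Gamma^2+\|k\|^2/\lambda$.

The minimizer $f_\nu$ in (2.2) is linear in $\nu$ and solves $n\Gamma(\nu-f_\nu)=f_\nu/\lambda$. Consequently,

$$n\|\nu-f_\nu-k\|_\Gamma^2+\frac{\|f_\nu+k\|^2}{\lambda}=|\nu|_n^2+\|k\|_+^2,\qquad \langle\nu,\nu'\rangle_n=n\langle\nu,\nu'-f_{\nu'}\rangle_\Gamma. \tag{A.1}$$

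In particular $n\|\nu\|_\Gamma^2=|\nu|_n^2+\|f_\nu\|_+^2$. The Cauchy–Schwarz inequality, with equality for $g$ proportional to $f_\nu$, gives

$$|\nu|_n=\sup_{g\in\mathcal G_n}\int g\,d\nu,\qquad \mathcal G_n=\{g\in\mathcal H:\ \|g\|_{\mathcal H}^2/n+\lambda\|g\|^2\le1\}. \tag{A.2}$$

We use the following scales.

- Under Assumption 2: $H=\kappa/2$, $h=n^{-1/\kappa}$ and $w=n^{-1/(\kappa+a)}$, where $a=\min\{1/2,2-\kappa\}$.
- Under Assumption 3: $H=1$, $h=M^{-3/2}$ and $w=1/M$.

In both cases $\rho:=(w/h)^H\ge h^{-c}$. Write $\Delta_{r,u}=\delta_{\tau_r^0+hu}-\delta_{\tau_r^0}$.

**Lemma 1.** *Under Assumption 2 or 3 the following hold for large $n$.*

*(a) For $s,t\in[\eta,1-\eta]$, $|\delta_t|_n\le Ch^{-H}$ and $|\delta_t-\delta_s|_n\le C(|t-s|/h)^H$.*

*(b) Let $d$ be the Hausdorff distance between the locations of $\theta,\theta'\in\Theta$, with $d=\infty$ if exactly one set is empty. Then*

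$$|\nu_\theta-\nu_{\theta'}|_n\ge c(\min\{d,w\}/h)^H .$$

*Also $|\sum_r x_r\delta_{\tau_r}|_n\ge c\rho\max_r|x_r|$ for all real $x_r$.*

*(c) Under Assumption 2, $\|f_{\Delta_{r,u}}\|_+\to0$ and*

$$\langle\Delta_{r,u},\Delta_{r',u'}\rangle_n=1\{r=r'\}\,c(\tau_r^0)\big(|u|^\kappa+|u'|^\kappa-|u-u'|^\kappa\big)+o(1).$$

*Moreover $\langle\Delta_{r,u},\nu_n\rangle_n\to0$ whenever $|\nu_n|_n=O(1)$ and $\|\nu_n\|_{TV}\to0$.*

*(d) Under Assumption 3, $|\delta_t|_n\le C\rho$, and $|\Delta_{r,u}-u\Delta_{r,1}|_n\to0$ locally uniformly in $u$.*

**Proof under Assumption 2.** Taylor expansion of $\omega$ and symmetry of $\Gamma$ give, uniformly as $|t-s|\to0$,

$$\|\delta_t-\delta_s\|_\Gamma^2=(2c(t)+o(1))|t-s|^\kappa. \tag{A.3}$$

Since $|\nu|_n\le\sqrt n\|\nu\|_\Gamma$, this proves (a).

Let $\zeta$ be a measure on $[t-x,t+x]$ that annihilates affine functions and has total variation at most $4$. Then

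$$|\Gamma\zeta(s)|\le Cx^\kappa\min\{1,(x/|s-t|)^{2-\kappa}\}. \tag{A.4}$$

For $|s-t|\le2x$ this follows from $\Gamma(y,s)=\omega(y,s,0)+O(x^\kappa)$ on the support of $\zeta$. For other $s$ it follows from $|\partial_y^2\Gamma(y,s)|\le C|y-s|^{\kappa-2}$. As $a\le4-2\kappa$ and $a<1$, we obtain

$$\|\Gamma\zeta\|_{\mathcal H}^2\le Cx^\kappa,\qquad \|\Gamma\zeta\|^2\le Cx^{2\kappa+a}. \tag{A.5}$$

For (b), put $D=\min\{d,w\}$ and assume $D>0$. One of the two configurations has an atom $t$ at distance at least $D$ from all other atoms of both. Take $x=\epsilon D$ and $\zeta=\delta_t-(\delta_{t-x}+\delta_{t+x})/2$.

Taylor expansion gives $\Gamma\zeta(t)=(c(t)+o(1))x^\kappa$. By (A.4), $|\Gamma\zeta|\le C\epsilon^{2-\kappa}x^\kappa$ at the other atoms. Hence, for a small fixed $\epsilon$,

$$\Big|\int\Gamma\zeta\,d(\nu_\theta-\nu_{\theta'})\Big|\ge cx^\kappa .$$

Since $x^{\kappa+a}\le1/n$, (A.5) shows that $c(n/x^\kappa)^{1/2}\Gamma\zeta\in\mathcal G_n$. Now (A.2) gives the first bound. For the second, take $x=w$ and let $t$ be the atom with the largest $|x_r|$.

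For (c), fix $L>|u|$ and put $\Delta=\Delta_{r,u}$ and $\Delta'=\Delta-(u/L)\Delta_{r,L}$. The measure $\Delta'$ annihilates affine functions. By (A.4) and (A.5), $g_n=n\Gamma\Delta'$ satisfies $\sup|g_n|\le CL^\kappa$ and $\|g_n\|\to0$. By (A.1),

$$\langle\Delta',\nu\rangle_n=\int g_n\,d\nu-\langle g_n,f_\nu\rangle,\qquad \|f_\nu\|\le\sqrt\lambda\,|\nu|_n .$$

Taking $\nu=\nu_n$ gives $\langle\Delta',\nu_n\rangle_n\to0$. Taking $\nu=\Delta'$ gives $\|f_{\Delta'}\|_+^2=\langle g_n,f_{\Delta'}\rangle\to0$.

By (A.3), $\sqrt n\|\Delta-\Delta'\|_\Gamma\le C|u|L^{\kappa/2-1}$. Letting $L\to\infty$ transfers both conclusions to $\Delta$.

It follows that $\langle\Delta_{r,u},\Delta_{r',u'}\rangle_n=n\langle\Delta_{r,u},\Delta_{r',u'}\rangle_\Gamma+o(1)$. For $r=r'$, apply (A.3) and polarization. For $r\ne r'$, the last inner product times $n$ is $O(nh^2)=o(1)$.

**Proof under Assumption 3.** We first show that, for some $\gamma>0$, all $g\in\mathcal G_n$ and all $s,t\in[\eta,1-\eta]$,

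$$|g(t)|\le CM^{1/2},\qquad |g'(t)|\le CM^{3/2},\qquad |g'(t)-g'(s)|\le CM^{3/2}(M|t-s|)^\gamma. \tag{A.6}$$

Under Assumption 3(a), consider $g(\cdot/M)$ on $[0,M]$. Its squared $L^2$ norm is at most $M/\lambda$. Its squared Sobolev seminorm of order $m$ is at most $CM^{1-2m}n=CM$. Since $m>3/2$, Sobolev embedding on intervals of length one gives (A.6).

Under Assumption 3(b), the functions $e^{-t^2/(2l^2)}(t/l)^j/\sqrt{j!}$, $j\ge0$, form an orthonormal basis of $\mathcal H$. In the expansion of $g$, the terms with $j>2M$ contribute at most

$$\sqrt n\,C^M/\sqrt{\lfloor2M\rfloor!}=o(1)$$

to $g$, $g'$ and $g''$. The rest is $e^{-t^2/(2l^2)}P(t)$ with $\deg P\le2M$ and $\|P\|\le C$. Orthonormal Legendre polynomials are uniformly bounded on interior intervals, so $|P|\le C\sqrt M$ there. Bernstein's inequality now gives (A.6) with $\gamma=1$.

Assertions (a) and (d) follow from (A.2) and (A.6), because $Mh\to0$.

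For (b), let $t\in[\eta,1-\eta]$. Let $F\subset[0,1]$ consist of at most $2/\eta$ points at distance at least $\eta/2$ from $t$. Define a function $p$ as follows.

- Under 3(a), $p(x)=\psi(M(x-t))$, where $\psi\in C_c^\infty(-1,1)$ and $\psi(0)=1$.
- Under 3(b), with $\sin\phi=(x-t)/2$ and an odd integer $N\sim M/5$,
$$p(x)=e^{-x^2/(2l^2)}\Big(\frac{\sin N\phi}{N\sin\phi}\Big)^2\prod_{y\in F}(x-y).$$

In both cases $p$ vanishes on $F$, $|p(t)|\ge c$, and $|p(x)|\le C\min\{1,(M|x-t|)^{-2}\}$. For $s\in[0,1]$ put

$$g_1=\sqrt M\,p,\qquad g_2(x)=g_1(x)\frac{x-s}{\max\{|t-s|,1/M\}}.$$

Both functions have bounded $L^2$ norm. Under 3(a), scaling gives $\|g_i\|_{\mathcal H}^2\le CM^{2m}=Cn$. Under 3(b), the polynomial factor of $g_i$ has degree at most $M/2$ and is $O(M^{3/2})$ on $[0,1]$. Its coefficients are therefore at most $C^M$, and $\|g_i\|_{\mathcal H}^2\le C^M\lceil M/2\rceil!\le n$. Thus $cg_1,cg_2\in\mathcal G_n$.

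For the first bound in (b), choose the atom $t$ as before. At most one other atom $s$ lies at distance less than $\eta/2$ from $t$. Put all remaining atoms in $F$, and apply (A.2) with $g_2$, or with $g_1$ if there is no such $s$. The second bound follows by using $g_1$. ∎

For Theorem 1 we may assume $\kappa\le2$, and we set $H=\kappa/2$ and $h=n^{-1/\kappa}$. Lemma 1(a) then holds. It is the only part of Lemma 1 used in the next subsection.

### A.2. Expansion of the criterion

Put $\langle\nu,\nu'\rangle_*=(\mathbf X\nu)^TA\mathbf X\nu'$. Then $|\nu|_*^2$ is the minimum of $|\mathbf X(\nu-f)|^2+\|f\|^2/\lambda$. The minimizer is $\hat f_\nu=\lambda\sum_i(A\mathbf X\nu)_iX_i$, and $\mathbf X(\nu-\hat f_\nu)=A\mathbf X\nu$. Inserting $f=f_\nu$ shows that

$$|\nu|_*^2\le\max\{1,\chi^2/n\}\,|\nu|_n^2, \tag{A.7}$$

where $\chi^2$ is a chi-square variable with $n$ degrees of freedom.

**Lemma 2.** *Without changing the law of the function $Q$, we may assume that*

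$$\mathbf Y=\mathbf X(\nu_{\theta^0}+\beta+\nu')+\sigma_n\mathbf e .$$

*Here $\mathbf e\sim N(0,I_n)$ is independent of the curves, $\sigma_n\to\sigma$ in probability, and the random measure $\nu'$ satisfies $|\nu'|_*\to0$ in probability.*

**Proof.** Under (1.2), let $V$ be a maximal linearly independent subvector of the first $S+q$ arguments of $G$. Under (1.1), let $V$ be empty. Let $\mathbf V$ be the matrix with rows $V_i$, and let $P$ be the projection onto its column space.

Draw $\mathbf e$ independently of the data, and put $\sigma_n=|(I-P)\boldsymbol\varepsilon|/|(I-P)\mathbf e|$. Since $E(V\varepsilon)=0$, the law of large numbers gives $\sigma_n\to\sigma$. Let $O$ be the reflection that maps $(I-P)\boldsymbol\varepsilon$ to $\sigma_n(I-P)\mathbf e$. It fixes the columns of $\mathbf V$.

Write each $X_i$ as its regression on $V_i$ plus a remainder. The remainders are i.i.d. centered Gaussian processes, independent of $(\mathbf V,\boldsymbol\varepsilon,\mathbf e)$. Applying $O$ leaves their conditional law unchanged. Hence the rotated curves $O\mathbf X$ are again an i.i.d. sample from $X$, independent of $\mathbf e$.

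Rotating curves and responses together does not change $Q$. The rotated error vector is

$$O\boldsymbol\varepsilon=\sigma_n\mathbf e+\mathbf V\mathbf a,\qquad \mathbf a=(\mathbf V^T\mathbf V)^{-1}\mathbf V^T(\boldsymbol\varepsilon-\sigma_n\mathbf e).$$

The variable $V\varepsilon$ has finite moments of every order below two. By the Marcinkiewicz–Zygmund law, $\mathbf a=O_P(n^{-1/2+\epsilon})$ for every $\epsilon>0$.

Finally, $\mathbf V\mathbf a=O\mathbf X\nu'$, where $\nu'$ is a combination of the $\delta_{\tau_r^0}$ and $\beta_j$ with coefficients $\mathbf a$. We have $|\beta_j|_*\le\|\beta_j\|/\sqrt\lambda$. In all our settings $\|\delta_t-\delta_s\|_\Gamma^2\le C|t-s|^{\kappa'}$ for some $\kappa'>0$. Inserting a uniform density on $[t,t+n^{-1/(1+\kappa')}]$ in (2.2) gives $|\delta_t|_n^2\le Cn^{1/(1+\kappa')}$. By (A.7), $|\nu'|_*\to0$. ∎

Define $W(\nu)=\mathbf e^TA\mathbf X\nu$, $\mu_\theta=\nu_\theta-\nu_{\theta^0}$ and $\ell_n(\theta)=\{Q(\theta^0)-Q(\theta)\}/2$.

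Given the curves, $W(\nu)$ is normal with variance at most $|\nu|_*^2$. By (A.7), its subexponential Orlicz norm is at most $C|\nu|_n$. Chaining (van der Vaart and Wellner, 1996, Theorem 2.2.4) gives, for sets $\mathcal T\ni0$,

$$E\sup_{\mathcal T}|W|\le C\int_0^{\operatorname{diam}\mathcal T}\log\{1+N(\mathcal T,x)\}\,dx. \tag{A.8}$$

Here $N(\mathcal T,x)$ is the covering number for $|\cdot|_n$. The same bound holds for the Gaussian process $\sqrt n\,X(\nu-f_\nu)$.

**Lemma 3.** *Uniformly in $\theta\in\Theta$, with $\mu=\mu_\theta$,*

$$\ell_n(\theta)=\sigma_nW(\mu)+\frac{\langle\beta,f_\mu\rangle}{\lambda}-\frac{|\mu|_n^2}{2}+o_P(1)(1+|\mu|_n^2), \tag{A.9}$$

$$|W(\mu)|\le O_P(\log(1/h))\,(1+|\mu|_n). \tag{A.10}$$

*Also $\hat\sigma^2\to\sigma^2$ in probability. For $\mu=\mu_\theta$ and $\mu'=\mu_{\theta'}$ of bounded seminorm, the conditional covariance of $W(\mu)$ and $W(\mu')$ given the curves is*

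$$\langle\mu,\mu'\rangle_n-\langle f_\mu,f_{\mu'}\rangle/\lambda+o_P(1). \tag{A.11}$$

**Proof.** Let $\mathcal D=\{\nu_\theta-\nu_{\theta'}:\theta,\theta'\in\Theta\}$. By Lemma 1(a), the set $\{\nu/(1+|\nu|_n):\nu\in\mathcal D\}$ has diameter at most $2$ and covering numbers at most $(C/(hx))^C$. Thus (A.8) gives (A.10).

Let $\gamma_j$ be the eigenvalues of the covariance operator. Dominated convergence gives

$$\epsilon_n^2:=\sum_j\frac{\gamma_j}{n\gamma_j+1/\lambda}\to0,$$

and $E\sup_{\|k\|_+\le1}|X(k)|\le\epsilon_n$.

We use the matrix deviation inequality (Vershynin, 2018, Theorem 9.1.1). In our notation it states that

$$E\sup_{x\in\mathcal T}\big|\,|\mathbf Xx|-\sqrt n\|x\|_\Gamma\big|\le C\,E\sup_{x\in\mathcal T}|X(x)| .$$

It extends to the present infinite-dimensional setting by passing to finite subsets. Apply it to the measures

$$\frac{\nu-f_\nu-k}{1+|\nu|_n+\|k\|_+},\qquad \nu\in\mathcal D,\ k\in L^2 .$$

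By (A.8), the right side is at most $C(\epsilon_n+n^{-1/2}\log(1/h))$, which tends to zero. Together with (A.1), this gives, uniformly in $\nu$ and $k$,

$$\Big(|\mathbf X(\nu-f_\nu-k)|^2+\frac{\|f_\nu+k\|^2}{\lambda}\Big)^{1/2}=(1+o_P(1))\big(|\nu|_n^2+\|k\|_+^2\big)^{1/2}+o_P(1).$$

Minimizing over $k$ yields

$$\big||\nu|_*-|\nu|_n\big|+\|\hat f_\nu-f_\nu\|\le o_P(1)(1+|\nu|_n)\quad\text{uniformly on }\mathcal D. \tag{A.12}$$

By Lemma 2,

$$\ell_n(\theta)=\sigma_nW(\mu)+\langle\beta+\nu',\mu\rangle_*-|\mu|_*^2/2,$$

and $\langle\beta,\mu\rangle_*=\langle\beta,\hat f_\mu\rangle/\lambda$. So (A.12) proves (A.9).

The conditional covariance of $W$ equals $\langle\mu,\mu'\rangle_*-\langle\hat f_\mu,\hat f_{\mu'}\rangle/\lambda$. Hence (A.12) and polarization prove (A.11).

It remains to treat $\hat\sigma^2$. The nonzero eigenvalues of $\mathbf K$ are those of $\sum_iX_i\otimes X_i$. Apply Jensen's inequality to the concave function $\lambda x/(1+\lambda x)$, first for the diagonal entries in the eigenbasis of $\Gamma$ and then for the expectation. This gives $E\operatorname{tr}(I-A)\le n\epsilon_n^2$. Therefore $\mathbf e^TA\mathbf e/n\to1$ and $Q(\theta^0)/n\to\sigma^2$. By (A.9) and (A.10), $\sup\ell_n=O_P(\log^2(1/h))=o_P(n)$. ∎

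**Proof of Theorem 1.** Note that $|\langle\beta,f_\mu\rangle|/\lambda\le C|\mu|_n$. By Lemma 3, with probability tending to one, $\ell_n\le-|\mu|_n^2/4$ whenever $|\mu|_n>L_n\log n$.

By Lemma 1(a), the set $\{|\mu|_n\le1\}$ has prior mass at least $n^{-C}$. On this set $\ell_n\ge-O_P(\log n)$. These bounds prove the first assertion.

For the converse, put $\nu=\nu_\theta-\nu_{\theta'}$. Use the slope $-f_\nu$ under $\theta$ and the slope $0$ under $\theta'$. Then $\|f_\nu\|^2\le\lambda\sigma^2$, and the Kullback–Leibler divergence is $n\|\nu-f_\nu\|_\Gamma^2/(2\sigma^2)\le1/2$. Apply Pinsker's inequality. ∎

### A.3. Localization

From now on Assumption 2 or 3 holds. Call $\theta$ *near* if $S=S^0$ and $\max_r|\tau_r-\tau_r^0|\le w$. All other $\theta$ satisfy $|\mu_\theta|_n\ge c\rho$ by Lemma 1(b).

Let $J=(\langle\delta_{\tau_r^0},\delta_{\tau_{r'}^0}\rangle_n)_{r,r'}$. Its eigenvalues lie between $c\rho^2$ and $Ch^{-2H}$. For near $\theta$ use the coordinates

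$$\tau=\tau^0+hu,\qquad b=b^0+J^{-1/2}v .$$

Put $\xi_v=\sum_r(b_r-b_r^0)\delta_{\tau_r^0}$. Then $|\xi_v|_n=|v|$, $\|\xi_v\|_{TV}\le C|v|/\rho$, and

$$\mu_\theta=\xi_v+\sum_rb_r^0\Delta_{r,u_r}+\sum_r(b_r-b_r^0)\Delta_{r,u_r}. \tag{A.13}$$

The last sum has seminorm $O(1/\rho)$ for bounded $(u,v)$.

Lemma 1 gives both $|\mu_\theta|_n\ge c|u|^H$ and $|\mu_\theta|_n\ge|v|-C|u|^H$. Using also $|u|^H\le C\rho$, we obtain for near $\theta,\theta'$

$$|\mu_\theta|_n\ge c(|v|+|u|^H),\qquad |\mu_\theta-\mu_{\theta'}|_n\le C(|v-v'|+|u-u'|^H). \tag{A.14}$$

The near parameters with $|\mu|_n\le R$ thus have covering numbers at most $(CR/x)^C$ for $x\le R$. By (A.8), the expected supremum of $|W|$ over them is at most $CR$.

Apply Markov's inequality on the shells $2^jR\le|\mu|_n<2^{j+1}R$ and sum over $j\ge0$. For parameters that are not near, use (A.10) and $\log(1/h)=o(\rho)$. By (A.9), for large $R$ and with probability at least $1-C/R-o(1)$,

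$$\ell_n(\theta)\le-|\mu_\theta|_n^2/4\quad\text{whenever }|\mu_\theta|_n\ge R. \tag{A.15}$$

Normalize the prior so that it is $du\,dv$ on the near set. Its total mass is then at most $h^{-C}$. By (A.15), the remaining parameters contribute at most $h^{-C}e^{-c\rho^2}\to0$ to $\int e^{\ell_n/\hat\sigma^2}$, also after weighting by $1/h$. On the near set, (A.14) and (A.15) bound the integrand outside a compact set by $\exp\{-c(|v|+|u|^H)^2\}$.

On compact sets of $(u,v)$, the terms in (A.9) are asymptotically equicontinuous, by (A.14) and the chaining bound for increments. We conclude:

> (L) Suppose the finite-dimensional distributions of $\ell_n(u,v)$ converge along a subsequence. Then along it $\Pi_n(S=S^0)\to1$. Moreover, the posterior density of $(u,v)$ converges in distribution, in $L^1((1+|u|)\,du\,dv)$, to the normalized exponential of the limit of $\ell_n/\sigma^2$.

### A.4. Proofs of Theorems 2 and 3

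We first record an invariance property of $Z$. Under the probability weight $Z(x)$, the Cameron–Martin formula adds the drift $(|u|^\kappa+|x|^\kappa-|u-x|^\kappa)/2$ to $B(u)$. Under this weight, $Z(\cdot+x)/Z(x)$ therefore has the original law of $Z$. For every nonnegative functional $\Psi$ that is unchanged when its argument is multiplied by a positive constant,

$$E[Z(x)\Psi(Z(\cdot+x))]=E\Psi(Z). \tag{A.16}$$

Apply this to the functional $z\mapsto\Psi(z)z(-x)/\int z$, use $Z(0)=1$, and integrate over $x$. This gives

$$E\int\Psi(\pi(\cdot+x))\,\pi(x)\,dx=E\Psi(\pi). \tag{A.17}$$

With $\Psi(\pi)=1\{\int_{-\infty}^0\pi\le y\}$, the left side of (A.17) equals $y$. So $\int_{-\infty}^0\pi$ is uniform on $(0,1)$. With $\Psi(\pi)=(\int u\pi)^2$, we get $\mathcal R_\kappa=E\operatorname{Var}(\pi)$, where $\operatorname{Var}(\pi)$ is the variance of the density $\pi$.

**Proof of Theorem 2.** Put $I_r=2c(\tau_r^0)(b_r^0)^2/\sigma^2$. By (A.13) and Lemma 1(c), for fixed local coordinates,

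$$\langle\mu_\theta,\mu_{\theta'}\rangle_n=v^Tv'+\frac{\sigma^2}{2}\sum_rI_r\big(|u_r|^\kappa+|u_r'|^\kappa-|u_r-u_r'|^\kappa\big)+o(1),$$

and $\|f_{\mu_\theta}-f_{\xi_v}\|\to0$.

Every subsequence has a further subsequence along which the bounded forms $\langle\beta,f_{\xi_v}\rangle$ and $\langle f_{\xi_v},f_{\xi_{v'}}\rangle$ converge. Along it, (A.9) and (A.11) show that the finite-dimensional distributions of $\ell_n/\sigma^2$ converge to those of

$$\sum_r\Big\{\sqrt{I_r}\,B_r(u_r)-\frac{I_r|u_r|^\kappa}{2}\Big\}+\frac{v^T\Xi-|v|^2/2}{\sigma^2}. \tag{A.18}$$

Here the $B_r$ are independent copies of $B$, and $\Xi$ is a Gaussian vector.

Apply (L) and integrate out $v$. Since $s_{r,n}=hI_r^{-1/\kappa}$, self-similarity gives the limit in (i). It does not depend on the subsequence, so (i) follows. Assertion (ii) follows from (i) and the uniformity of $\int_{-\infty}^0\pi$. ∎

**Proof of Theorem 3.** Theorem 2 holds along every sequence $t_n\to\tau_r^0$ of true locations. The standardized error of the posterior mean thus converges in distribution to $\int u\pi$ along each such sequence. Its risk converges to $E\min\{(\int u\pi)^2,T\}$, which increases to $\mathcal R_\kappa$ as $T\to\infty$.

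For the lower bound, let $Z_n(u)$ be the likelihood ratio of $t=\tau_r^0+s_{r,n}u$ against $t=\tau_r^0$. With $\Delta=\delta_t-\delta_{\tau_r^0}$,

$$\log Z_n(u)=\frac{b_r^0}{\sigma^2}\boldsymbol\varepsilon^T\mathbf X\Delta-\frac{(b_r^0)^2}{2\sigma^2}|\mathbf X\Delta|^2 .$$

By (A.3), the matrix deviation inequality and chaining, $Z_n\to Z$ in distribution in $C[-L,L]$.

For an interval $D$ define

$$q_D(Z)=\inf_y\frac{\int_D\min\{(u-y)^2,T\}Z(u)\,du}{\int_DZ}.$$

The maximal risk is at least the Bayes risk for $u$ uniform on $[-L,L]$. The latter equals $(2L)^{-1}E[q_{[-L,L]}(Z_n)\int_{-L}^LZ_n]$. By the portmanteau theorem and (A.16), its lower limit is at least

$$\frac1{2L}\int_{-L}^LE\big[Z(x)q_{[-L,L]}(Z)\big]\,dx=\frac1{2L}\int_{-L}^LE\,q_{[-L-x,\,L-x]}(Z)\,dx .$$

As $L\to\infty$, this tends to $Eq_{\mathbb R}(Z)$ by bounded convergence. As $T\to\infty$, the minimizing $y$ stay bounded for each realization of $Z$, and $q_{\mathbb R}(Z)$ increases to $\operatorname{Var}(\pi)$. Monotone convergence and (A.17) complete the proof. ∎

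### A.5. Proof of Theorem 4

Define a vector $y$ and a measure $d(y)$, linear in $y$, as follows.

- Under Assumption 2, let $y=v$ and $d(y)=\xi_v$.
- Under Assumption 3, let $y=(u,v)$ and $d(y)=\xi_v+\sum_rb_r^0u_r\Delta_{r,1}$.

In the second case $|\mu_\theta-d(y)|_n\to0$ locally uniformly, by (A.13) and Lemma 1(d). In both cases (A.14) gives $c|y|\le|d(y)|_n\le C|y|$.

The difference $\vartheta-\vartheta^0$ is a linear function of $y$. Let $y^*$ maximize it subject to $|d(y)|_n=1$, and let $s_n$ be $\sigma$ times the maximum. With $d^*=d(y^*)$,

$$(\vartheta-\vartheta^0)/s_n=\langle d(y),d^*\rangle_n/\sigma .$$

Under Assumption 3, the eigenvalues of $J$ are of order $M$ by Lemma 1(b) and (d). This gives the stated orders of $s_n$. Under Assumption 2, $s_n\le C/\rho\to0$.

**Assertion (i).** By (A.9), on compact sets,

$$\ell_n=\sigma W(d(y))+\langle\beta,f_{d(y)}\rangle/\lambda-|d(y)|_n^2/2+o_P(1).$$

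Under Assumption 2 there is an additional term that depends on $u$ alone; see (A.18).

Pass to subsequences on which the coefficients of all these linear and quadratic forms converge in distribution, and apply (L). It follows that $\Pi_n(S=S^0)\to1$. It also follows that the posterior of $(\vartheta-\vartheta^0)/s_n$ is within $o_P(1)$, in total variation, of $N(\Xi_n,1)$, where

$$\Xi_n=W(d^*)+\frac{\langle\beta,f_{d^*}\rangle}{\lambda\sigma}.$$

This proves (i).

**Assertion (ii).** Put $p_n^2=\|f_{d^*}\|^2/\lambda\le1$. By (A.11), the conditional variance of $W(d^*)$ is $1-p_n^2+o_P(1)$. If $\|\beta\|^2\le\lambda\sigma^2$, the second term of $\Xi_n$ is at most $p_n$ in absolute value.

Every subsequential limit of $\Xi_n$ is therefore $N(m,1-p^2)$ with $|m|\le p\le1$. The interval covers when $|\Xi_n|\le z+o_P(1)$, where $z=z_{\alpha/2}\ge\sqrt3$.

Noncoverage increases with $|m|$. It thus suffices to show that

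$$F(p)=P\big(|p+\sqrt{1-p^2}\,N|>z\big),\qquad N\sim N(0,1),$$

is nonincreasing on $[0,1]$, because $F(0)=\alpha$. Differentiation shows that $F'(p)$ has the sign of

$$(1-zp)\exp\Big\{\frac{2zp}{1-p^2}\Big\}-(1+zp).$$

This is negative if $zp\ge1$. If $x=zp<1$, it is nonpositive because

$$\frac{zp}{1-p^2}=\sum_{j\ge0}\frac{x^{2j+1}}{z^{2j}}\le\sum_{j\ge0}\frac{x^{2j+1}}{2j+1}=\frac12\log\frac{1+x}{1-x}.$$

Here we used $z^{2j}\ge3^j\ge2j+1$. This proves (ii).

**Assertion (iii).** We may assume $\epsilon<2$. Let $\theta^\pm$ have local coordinates $y=\pm(1-\epsilon/2)\sigma y^*$, with $u=0$ under Assumption 2. Then $\vartheta^+-\vartheta^-=(2-\epsilon)s_n$, and $|\mu_{\theta^\pm}|_n\le\sigma$ for large $n$.

Take the slopes $\beta^\pm=-f_{\mu_{\theta^\pm}}$. They satisfy $\|\beta^\pm\|^2\le\lambda\sigma^2$, and

$$\sqrt n\,\big\|(\nu_{\theta^+}+\beta^+)-(\nu_{\theta^-}+\beta^-)\big\|_\Gamma\le2\sigma .$$

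Along subsequences, the log-likelihood ratio of the two laws $P^\pm$ therefore converges to that of two unit normal laws whose means differ by at most $2$.

The given interval contains $\vartheta^+$ with $P^+$-probability at least $0.95-o(1)$. By the Neyman–Pearson lemma, it contains $\vartheta^+$ with $P^-$-probability at least $\Phi(z_{0.05}-2)-o(1)$, and $\Phi(z_{0.05}-2)>0.36$. It also contains $\vartheta^-$ with $P^-$-probability at least $0.95-o(1)$. Hence it contains both values with $P^-$-probability at least $0.3$ for large $n$.

Finally, by Lemma 1(a) and (d), replacing $\theta^0$ by $\theta^-$ changes $s_n$ only by a factor $1+o(1)$. Assertion (i), applied under $P^-$, gives the length of the credible interval. ∎
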